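# A counting proof of sharp representation stability for marked graph complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedah and Ward proved that the marked graph complexes of excess $m$, twisted by the sign representation, stabilize sharply at $\lceil 3m/2\rceil$. We give a short proof in which a pigeonhole count replaces their induction on the genus. Beyond basic representation theory of finite groups, we use only Pieri's rule. The same count shows that the chains of degree $i$ are already stable at $i+\lceil m/2\rceil$.

## 1. Introduction

The marked graph complexes $B(g,n,r)$ were introduced by Payne and Willwacher [PW], who used the case $r=11$ to compute the weight 11 compactly supported cohomology of $\mathcal M_{g,n}$. Adding a marked leg gives a map $\psi\colon B(g,n,r)\to B(g,n+1,r+1)$. All definitions are recalled in Section 2.

Fix integers $g\ge1$ and $\ell$ such that the *excess*
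$$m:=3(g-1)+2\ell$$
is nonnegative, and write $B(n):=B(g,n,n-\ell)$.

**Theorem.**

**(a)** (Fedah–Ward [FW, Theorem 1.1].) *The sequence of chain complexes $B(n)\otimes\mathrm{sgn}_n$, with the maps induced by $\psi$, is representation stable and stabilizes sharply at*
$$n=\left\lceil \frac{3m}{2}\right\rceil=\left\lceil\frac{9(g-1)}2\right\rceil+3\ell .$$

**(b)** *For $0\le i\le m$, its part of degree $i$ is representation stable at $i+\lceil m/2\rceil$.*

**Previous work.** Part (a) is a higher genus analogue of the sharp bound of Hersh and Reiner [HR] for configuration spaces in odd-dimensional Euclidean space. The only earlier proof I know is that of [FW], which is also the source cited in the recent paper [CW]. Numbering and comparisons here refer to the arXiv version of [FW].

That proof reduces to graphs without marked legs, and then bounds the number of rows in the representations they generate [FW, Proposition 4.11]. The bound is proved by induction on the genus. The inductive step has three cases. The first needs a lemma comparing induced representations before and after cutting an edge [FW, Lemma 3.5]. The third splits into two subcases, one of which needs a second induction. Sharpness uses the irreducible decomposition of the permutation representation induced from a hyperoctahedral group.

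**What is new.** We ask how many legs of a graph can be antisymmetrized without giving zero. A direct count bounds this number in every genus at once (Lemma 2). This replaces the edge-cutting lemma, both inductions and their case analysis. It also gives (b), which is not stated in [FW]. Sharpness becomes the observation that one antisymmetrized sum has no cancellation (Lemma 3), so the hyperoctahedral decomposition is not needed either.

**What is borrowed.** The reduction to graphs without marked legs and the extremal graph in Lemma 3 come from [FW]. Our flag count (3) is that of [FW, Lemma 4.5] with the error terms kept; compare [PW, Lemma 4.2]. The use of Pieri's rule in Lemma 1 is standard; see [He] and [HR, §2.2]. All of these steps are proved below.

## 2. Definitions

We work over $\mathbb Q$ and write $[n]=\{1,\dots,n\}$. The irreducible representation indexed by a partition $\mu$ is $V_\mu$. Partitions are padded with zeros when they are compared. *Pieri's rule* [FH, Exercise 4.44] says that for $|\mu|=k\le n$,
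$$\operatorname{Ind}_{S_k\times S_{n-k}}^{S_n}(V_\mu\boxtimes\mathbf 1)\;\cong\bigoplus_{\substack{|\nu|=n\\ \nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots}}V_\nu .$$

**Stability** ([CF], in the form used in [FW]). Let $A(n)$, $n\ge0$, be $S_n$-representations with $S_n$-equivariant maps $\phi_n\colon A(n)\to A(n+1)$. Let $c_\lambda(n)$ be the multiplicity of $V_{(n-|\lambda|,\lambda_1,\lambda_2,\dots)}$ in $A(n)$, taken to be $0$ if $n-|\lambda|<\lambda_1$. The sequence is *representation stable at $N$* if, for all $n\ge N$:

- **(S1)** $\phi_n$ is injective;
- **(S2)** the image of $\phi_n$ generates $A(n+1)$ as an $S_{n+1}$-module;
- **(S3)** $c_\lambda(n)=c_\lambda(n+1)$ for every $\lambda$.

A sequence of chain complexes is stable at $N$ if it is so in every degree. A sequence *stabilizes sharply* at the least $N\ge0$ at which it is stable.

**Marked graphs.** Our graphs are finite and connected, with vertex set $V$ and edge set $E$. Each edge consists of two flags (half-edges). There are also $n$ unpaired flags, called *legs*, which we identify with their labels in $[n]$.

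A *marked graph* has a distinguished vertex $v$ and a set $D$ of *marked* flags at $v$. The other vertices are called *neutral*; they have valence at least $3$ and carry no loops. No edge may have both flags marked. We call an edge *marked* if one of its flags is. Isomorphisms preserve $v$, $D$ and the leg labels. The *genus* is $|E|-|V|+2$ and the *degree* is $|E|+n-|D|$. The valence condition leaves only finitely many marked graphs with a given genus and number of legs.

**The complex.** Set
$$B(g,n,r)=\bigoplus_\gamma\,(\det E\otimes\det D)_{\operatorname{Aut}\gamma},$$
where $\gamma$ runs over isomorphism classes of marked graphs with genus $g$, $n$ legs and $|D|\ge r$. Here $\det X$ is the top exterior power of $\mathbb Q^X$. Thus a graph $\gamma$ with orderings of $E$ and $D$ gives a vector $[\gamma]$, and reordering multiplies this vector by the product of the two signs. The vector is nonzero exactly when every automorphism of $\gamma$ has sign $+1$ in this sense. The group $S_n$ acts by relabeling legs.

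(We use this definition for $r<0$ too. This only concerns terms $B(n)$ with $0\le n<\ell$. They have no bearing on (a), since $\ell\le\lceil 3m/2\rceil-1$ whenever $\ell\ge1$.)

The differential has two kinds of terms, and terms that are not marked graphs are zero.

- Contract a non-loop edge, removing it from the last place in the order of $E$. If it was marked, sum over all ways of passing its mark to a flag newly incident to $v$.
- Mark an unmarked flag at $v$, put it first in $D$, and multiply by $(-1)^{|E|}$.

The map $\psi\colon B(n)\to B(n+1)$ attaches a marked leg $n+1$ at $v$ and puts it last in $D$. It is $S_n$-equivariant and preserves degree. The new leg affects neither the terms of the differential nor their signs, so $\psi$ is a chain map. The differential plays no further role.

## 3. Proof of the theorem

A *core* with $k$ legs is a marked graph of genus $g$ with $|D|\ge k-\ell$ and no marked legs. Its marks correspond bijectively to its marked edges. So a core with $k$ legs and $u$ unmarked edges has degree $k+u$.

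For a set $T$ of legs, let $S_T$ be its symmetric group and put
$$a_T=\sum_{\sigma\in S_T}\operatorname{sgn}(\sigma)\,\sigma .$$

### Reduction to antisymmetrizers

**Lemma 1.** *The degree $i$ part $A(n):=B(n)_i\otimes\mathrm{sgn}_n$ stabilizes sharply at*
$$N_i:=\max\bigl\{\,k+|T| \;:\; \gamma\text{ is a core of degree }i\text{ with }k\text{ legs},\ T\subseteq[k],\ a_T[\gamma]\neq0\,\bigr\},$$
*where $\max\emptyset=0$.*

*Proof.* The maximum is finite because $|T|\le k\le i$. Let $W_k\subseteq A(k)$ be the span of the cores. Taking $T=\emptyset$ shows that $W_k=0$ for $k>N_i$.

Sort graphs by their set $K$ of unmarked legs. This gives $A(n)=\bigoplus_{K\subseteq[n]}A(n)_K$, and $S_n$ permutes the summands as it permutes the sets $K$. For $K\subseteq[n]$, the map $\psi\colon A(n)_K\to A(n+1)_K$ is an isomorphism, whose inverse deletes the leg $n+1$. Hence (S1) always holds. Also (S2) holds whenever $W_{n+1}=0$, and so for all $n\ge N_i$.

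Iterating $\psi$ identifies $W_k$ with $A(n)_{[k]}$. Permutations of the $n-k$ marked legs act trivially on this space, because their sign on $\det D$ cancels against $\mathrm{sgn}_n$. Therefore
$$A(n)\cong\bigoplus_{k\le n}\operatorname{Ind}_{S_k\times S_{n-k}}^{S_n}(W_k\boxtimes\mathbf 1).$$
By Pieri's rule, each irreducible summand $V_\mu$ of a $W_k$ contributes $1$ to $c_\lambda(n)$ if
$$n\ge|\lambda|+\mu_1\quad\text{and}\quad\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots,\tag{1}$$
and contributes $0$ otherwise. This contribution is nondecreasing in $n$. It is constant for $n\ge|\mu|+\mu_1$, since the second condition in (1) forces $|\lambda|\le|\mu|$. For $\lambda=\mu$ it first becomes $1$ at $n=|\mu|+\mu_1$. So the exact threshold for (S3) is the maximum of $|\mu|+\mu_1$ over these summands.

It remains to identify this maximum with $N_i$. Let $|\mu|=k$ and $T\subseteq[k]$. By Frobenius reciprocity and Pieri's rule, $V_\mu$ has a nonzero $S_T$-fixed vector if and only if some partition $\rho$ of $k-|T|$ satisfies $\mu_1\ge\rho_1\ge\mu_2\ge\rho_2\ge\cdots$. This happens exactly when $|T|\le\mu_1$. Because of the sign twist, the $S_T$-fixed subspace of $W_k$ is spanned by the vectors $a_T[\gamma]\otimes1$ with $\gamma$ a core. So the two maxima agree. ∎

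### The count

**Lemma 2.** *Let $\gamma$ be a core of degree $i$ with $k$ legs, and suppose $a_T[\gamma]\ne0$. Then*
$$i\le m\qquad\text{and}\qquad k+|T|\le i+\lceil m/2\rceil .$$

*Proof.* Put $t=|T|$. Let $\gamma$ have $s$ marked and $u$ unmarked edges, so that $i=k+u$ and $k-s\le\ell$. Define the *surplus* of a neutral vertex to be its valence minus $3$, and the surplus of $v$ to be its number of unmarked flags. Let $x$ be the sum of these nonnegative numbers.

Counting flags gives
$$2(s+u)+k=3(|V|-1)+s+x.\tag{2}$$
Substituting $|V|-1=s+u-(g-1)$ into (2), we get
$$k+u+x=3(g-1)+2(k-s)\le m.\tag{3}$$
In particular $i\le m$.

No transposition $\tau\in S_T$ fixes $[\gamma]$, for otherwise $a_T[\gamma]=a_T\tau[\gamma]=-a_T[\gamma]$. Call a neutral vertex *plain* if it is trivalent, with one leg and two marked edges. Both of these edges must end at $v$. A transposition of two legs fixes $[\gamma]$ in each of the following situations.

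- *The legs are at the same vertex.* Exchanging them moves no edge and no marked flag.
- *The legs are at two plain vertices.* Exchanging these vertices, together with their legs and edges, makes two transpositions in $E$ and two in $D$.

So the legs in $T$ lie at $t$ distinct vertices, of which at most one is plain.

Each of these vertices that is not plain has positive surplus, or is an end of an unmarked edge, or carries a leg outside $T$. Indeed, suppose one of them has none of these three properties. It carries an unmarked leg and has surplus zero, so it is neutral and trivalent. Its other two flags are not legs and do not lie on unmarked edges, so it is plain.

At most $x$, $2u$ and $k-t$ vertices have the three respective properties. Hence
$$t-1\le x+2u+(k-t).\tag{4}$$
Together, (3) and (4) give $2t\le m+u+1$. Therefore
$$k+t\le k+u+\frac{m+1}{2}=i+\frac{m+1}2 .$$
Since $k+t$ is an integer, the lemma follows. ∎

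### An extremal graph

**Lemma 3.** *There is a core $\theta$ of degree $m$ with $m$ legs, and a set $T$ of $\lceil m/2\rceil$ legs, such that $a_T[\theta]\neq0$.*

*Proof.* The nonnegative integers $m$ and $g-1$ have the same parity. Write
$$m=2y+p,\qquad g-1=2z+p,\qquad p\in\{0,1\}.$$
Join $v$ to $y$ neutral vertices by one edge each, to $p$ neutral vertices by two edges each, and to $z$ neutral vertices by three edges each. Mark every edge at $v$. Add legs to make every neutral vertex trivalent, and label them arbitrarily.

The resulting graph $\theta$ has genus $1+p+2z=g$ and has $2y+p=m$ legs. Its number of marks is
$$y+2p+3z=\frac{m+3(g-1)}2=m-\ell .$$
So $\theta$ is a core, and its degree is $m$ because it has no unmarked edges. Every automorphism permutes the edges and their marks in the same way, so it has sign $+1$. Hence $[\theta]\ne0$.

Let $T$ contain one leg from each vertex that has a leg, so that $|T|=y+p=\lceil m/2\rceil$. Suppose $\sigma\in S_T$ and $\sigma\theta\cong\theta$. Then $\sigma$ preserves the relation of lying at the same vertex. Each of the $y$ vertices with two legs has one leg outside $T$. That leg is fixed by $\sigma$, so its partner in $T$ is fixed too. At most one leg of $T$ remains, so $\sigma$ is the identity.

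The graphs $\sigma\theta$, for $\sigma\in S_T$, are therefore pairwise non-isomorphic. The terms of $a_T[\theta]$ are nonzero and lie in different summands of $B(m)$, so $a_T[\theta]\ne0$. ∎

### Conclusion

By Lemma 1, the part of degree $i$ stabilizes sharply at $N_i$. Degrees of cores are nonnegative, so Lemma 2 gives $N_i\le i+\lceil m/2\rceil$ for $0\le i\le m$, and $N_i=0$ for all other $i$. This proves (b). Lemma 3 gives $N_m\ge m+\lceil m/2\rceil$. Hence
$$\max_i N_i=m+\lceil m/2\rceil=\lceil 3m/2\rceil,$$
which proves (a). ∎
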